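\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\hth}{\widehat{\theta}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}

\title{\bf A Short Proof of the Degrees of Freedom Formula for Linearly Constrained Least Squares Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit regression estimators that minimize a least squares criterion, with linear and quadratic penalties on auxiliary variables, over a polyhedron. Chen, Lin and Sen expressed the divergence and degrees of freedom of every such estimator through the binding constraints of an arbitrary solution. We give a short proof of their theorem, with no added assumption. The fit is a continuous function of the data, and at each point it equals one of finitely many affine maps. It can therefore pass from one map to another only where two distinct maps agree, and such points lie in finitely many hyperplanes. This observation replaces the polyhedral geometry of the original proof. The implicit function theorem and Rademacher's theorem are not needed either.
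\end{abstract}

\section{Introduction}

Suppose that we observe $y_i=f(x_i)+\epsilon_i$ for $i=1,\ldots,n$, with fixed design points $x_i$, an unknown function $f$, and independent $N(0,\sigma^2)$ errors. With $\theta^*:=(f(x_1),\ldots,f(x_n))$, the model reads
\begin{equation}\label{eq:model}
y\sim N(\theta^*,\sigma^2\,\Id).
\end{equation}
Many estimators of $\theta^*$ are computed by quadratic programming. Three examples show the forms that the program can take.

\medskip
\noindent{\bf Example 1} (Isotonic regression) One minimizes $\frac12\|\theta-y\|^2$ subject to $\theta_1\le\cdots\le\theta_n$, where $\|\cdot\|$ is the Euclidean norm. This is a projection onto an explicit polyhedron.

\medskip
\noindent{\bf Example 2} (Convex regression) The constraints are now $\langle\xi_j,x_i-x_j\rangle\le\theta_i-\theta_j$ for all $i,j$. The subgradients $\xi_j$ are auxiliary variables. Their optimal values need not be unique, unless a penalty such as $\frac\lambda2\sum_j\|\xi_j\|^2$ is added.

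\medskip
\noindent{\bf Example 3} (Total variation regression) The penalty $\tau\sum_i|\theta_{i+1}-\theta_i|$ becomes the linear term $\tau\sum_i\xi_i$ under the constraints $\pm(\theta_{i+1}-\theta_i)\le\xi_i$.

\medskip
\citet{CLS20} treat these problems together as
\begin{equation}\label{eq:QP}
\min_{(\xi,\theta)\in\Q}\ \frac12\|\theta-y\|^2+d^\top\xi+\frac\lambda2\|\xi\|^2,
\qquad
\Q:=\{(\xi,\theta)\in\R^{p+n}:A\xi+B\theta\le c\}.
\end{equation}
Here $A\in\R^{m\times p}$, $B\in\R^{m\times n}$, $c\in\R^m$, $d\in\R^p$ and $\lambda\ge0$ are fixed, and $\Q\neq\emptyset$. The estimator $\hth(y)$ is the $\theta$-component of a solution. Its degrees of freedom (DF) and divergence are
\[
\df(\hth):=\frac1{\sigma^2}\sum_{i=1}^n\mathrm{Cov}(\hth_i(y),y_i),
\qquad
D(y):=\sum_{i=1}^n\frac{\partial\hth_i}{\partial y_i}(y).
\]
The main result of \citet[Theorem 3.2]{CLS20}\footnote{Numbered results of that paper are cited from its arXiv version.} gives $D(y)$, for almost every $y$, in terms of the binding constraints of \emph{any} solution, and shows that $\df(\hth)=\E[D(y)]$. It requires neither uniqueness of $\xi$, nor independence of the binding constraints, nor strict complementarity.

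Our contributions are the following.
\begin{enumerate}
\item We give a short proof of this theorem in its full generality. The hard step of the original proof is a stability property: for almost every $y$, a given solution can be continued to all nearby data without changing its binding constraints. We show that this step can be omitted. It is enough to compare the values, at the single point $y$, of finitely many affine maps.
\item We obtain these maps, for $\lambda=0$ and $\lambda>0$ alike, by subtracting the first order conditions of two solutions. For $\lambda=0$ the Jacobian appears as the orthogonal projection onto a subspace that can be read off from the constraints. This also removes the block matrix computations from applications.
\end{enumerate}

Let us place the argument among the earlier ones. For projections onto polyhedra, \citet{MW00}, \citet{Kato09} and \citet{TT12} use the fact that the fit is almost everywhere locally a projection onto the affine hull of a face. The last of these papers also handles arbitrary solutions of the Lasso and generalized Lasso, and \citet{SH26} use the same picture for the linearly constrained Lasso. \citet{Vaiter17} cover polyhedral penalties through partial smoothness and o-minimal geometry. The only earlier proof we know for the whole of \eqref{eq:QP} is that of \citet{CLS20}. It builds one exceptional set for $\lambda=0$ and another for $\lambda>0$ from projections and sections of the faces of $\Q$ and their normal cones. It then keeps a continuously chosen solution in the relative interior of a face. The Jacobian is found by elimination in a kernel basis when $\lambda=0$, and by the implicit function theorem and a $3\times3$ block inversion when $\lambda>0$. Almost differentiability comes from Rademacher's theorem. None of these steps is used here. We do keep their lower bound on the objective and their standard proof of the Lipschitz property, and our system \eqref{eq:foc} is the one they solve.

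The ideas that replace those steps are familiar in other fields. That the solution of a quadratic program is affine in the data while the active set is fixed is basic to parametric programming; see \citet{BMDP02}. Active set Jacobians for strongly convex programs are studied by \citet{HS97} and \citet{LST18}, and under strict complementarity by \citet{MYAK25}. Continuous selections of finitely many maps are the subject of \citet{Scholtes12}. The principle that the derivative of the selected branch is almost everywhere the true derivative underlies the analysis of automatic differentiation by \citet[Proposition 3]{BP20} and \citet{LYRY20}. What we add is the observation that this principle, applied to $\hth$ alone, proves the whole theorem, including the case of nonunique $\xi$. The affine case of the principle takes a few lines, and we prove it where it is used.

Section~\ref{sec:existing} records the two classical results that we quote. Section~\ref{sec:main} states the theorem and its two lemmas, and Section~\ref{sec:app} gives an application. All proofs are in the supplement that follows.

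\section{Two Existing Results}\label{sec:existing}

A function $g:\R^n\to\R$ is \emph{almost differentiable}, with gradient $\nabla g$, if for every $z\in\R^n$,
\begin{equation}\label{eq:ad}
g(y+z)-g(y)=\int_0^1\langle z,\nabla g(y+tz)\rangle\,dt\qquad\text{for a.e.\ }y.
\end{equation}

\begin{proposition}[{\citealp[Lemma 2]{Stein81}}]\label{prop:stein}
Under \eqref{eq:model}, if $g$ is almost differentiable and $\E\|\nabla g(y)\|<\infty$, then $\E[(y-\theta^*)g(y)]=\sigma^2\,\E[\nabla g(y)]$.
\end{proposition}

\begin{proposition}[{\citealp{FW56}}]\label{prop:fw}
A quadratic function that is bounded below on a nonempty polyhedron attains its infimum there.
\end{proposition}

The first result serves only to pass from $D$ to DF, and the second only to show that \eqref{eq:QP} has a solution. The original proof needs both facts as well.

\section{Main Result}\label{sec:main}

Throughout we make the one assumption of \citet{CLS20}:
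\begin{equation}\label{eq:ass}
\text{if }\lambda=0,\text{ then }-d=A^\top u\text{ for some }u\ge0.
\end{equation}

\begin{lemma}\label{lem:lip}
For every $y$, problem \eqref{eq:QP} has a solution, and all solutions share the same $\theta$-component $\hth(y)$. Moreover, $\|\hth(y')-\hth(y)\|\le\|y'-y\|$ for all $y,y'$.
\end{lemma}

Given a solution $(\xi,\theta)$, let $J:=\{i:(A\xi+B\theta)_i=c_i\}$ be the set of its binding constraints. Subscripts on $A$, $B$ and $c$ select rows. A \emph{basis} of the solution is any $I\subseteq J$ that indexes a maximal linearly independent family of rows of $[A_J,B_J]$.

\begin{theorem}[{\citealp[Theorem 3.2]{CLS20}}]\label{thm:main}
Assume \eqref{eq:ass}.
\begin{enumerate}
\item[(i)] The fit $\hth(y)$ is unique for every $y$. Each $\hth_i$ is differentiable a.e.\ and almost differentiable, and its gradient is essentially bounded.
\item[(ii)] For a.e.\ $y$, every basis $I$ of every solution at $y$ satisfies
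\begin{equation}\label{eq:div}
D(y)=\begin{cases}
n-\trace\Big(B_I^\top\big(B_IB_I^\top+\frac1\lambda A_IA_I^\top\big)^{-1}B_I\Big),&\lambda>0,\\[3pt]
n-|I|+\rank(A_I),&\lambda=0.
\end{cases}
\end{equation}
Under \eqref{eq:model}, $\df(\hth)=\E[D(y)]$.
\end{enumerate}
\end{theorem}

The matrix inverted in \eqref{eq:div} is nonsingular, being the Gram matrix of the independent rows of $[\lambda^{-1/2}A_I,B_I]$. For $I=\emptyset$ both expressions are read as $n$.

\begin{remark}
Our exceptional set is a finite union of hyperplanes of $\R^n$, built for the given $(A,B,c,d,\lambda)$. The difficulty of passing from almost every $(y,d)$ to a fixed $d$, pointed out in \citet[Remark 3.1]{CLS20}, therefore does not arise. One exceptional set serves all solutions and all bases.
\end{remark}

\begin{remark}
Differentiability at $y$ does not by itself give \eqref{eq:div}. Take $n=p=1$, $d=0$, $\lambda=0$ and the constraints $\pm\theta\le\xi$. Then $\hth(y)=y$ and $D\equiv1$. Yet at $y=0$ the solution $(0,0)$ has basis $\{1,2\}$, for which \eqref{eq:div} gives $0$. In the notation of Lemma~\ref{lem:affine} below, $L_\emptyset(y)=y$ and $L_{\{1,2\}}(y)=0$. The formula fails exactly where these two maps meet.
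\end{remark}

To state the key lemma, put
\[
S_I:=\{y\in\R^n: I\text{ is a basis of some solution at }y\},\qquad \I:=\{I:S_I\ne\emptyset\}.
\]
By Lemma~\ref{lem:lip}, these finitely many sets cover $\R^n$. They may overlap, and we need to know nothing about their shape. For $I\in\I$ define
\[
T_I:=\{h\in\R^n:A_I\eta+B_Ih=0\text{ for some }\eta\in\R^p\}
\]
and
\[
M_I:=\begin{cases}
\Id-B_I^\top\big(B_IB_I^\top+\frac1\lambda A_IA_I^\top\big)^{-1}B_I,&\lambda>0,\\[3pt]
\text{the orthogonal projection onto }T_I,&\lambda=0,
\end{cases}
\]
so that $M_\emptyset=\Id$.

\begin{lemma}\label{lem:affine}
For each $I\in\I$ there is an affine map $L_I:\R^n\to\R^n$, with linear part $M_I$, such that $\hth=L_I$ on $S_I$.
\end{lemma}

This lemma involves no neighborhoods and no exceptional set. Continuity of $\hth$ supplies both: if $y\in S_I$ and no two distinct maps of the family agree at $y$, then $\hth=L_I$ near $y$. The two lemmas and the theorem are proved in Section~\ref{sec:proofs}.

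\section{DF of Generalized Lasso and Other Applications}\label{sec:app}

For $\lambda=0$, the proof of Theorem~\ref{thm:main} identifies \eqref{eq:div} with $\dim T_I$, which is often the easier quantity to compute. As an illustration, let $X\in\R^{n\times q}$ and $\tau>0$, and let $V_1,\ldots,V_l\subset\R^q$ be finite nonempty sets with $V_j=-V_j$. Consider
\begin{equation}\label{eq:pen}
\min_{\beta\in\R^q}\ \frac12\|y-X\beta\|^2+\tau\sum_{j=1}^l\max_{v\in V_j}v^\top\beta.
\end{equation}

\begin{corollary}\label{cor:pen}
For a solution $\widehat\beta$ of \eqref{eq:pen}, let $\widehat V_j$ be the set of $v\in V_j$ that maximize $v^\top\widehat\beta$, and let
\[
W:=\{b\in\R^q: v\mapsto v^\top b\text{ is constant on each }\widehat V_j\}.
\]
For a.e.\ $y$ and every solution $\widehat\beta$, the fit $X\widehat\beta$ has divergence $\dim(XW)$. Its DF is $\E[\dim(XW)]$.
\end{corollary}

The generalized Lasso has $V_j=\{\pm r_j\}$. Then $W$ consists of the $b$ with $r_j^\top b=0$ whenever $r_j^\top\widehat\beta=0$, and we recover the active set formula of \citet[Theorem 3]{TT12}.

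The $\ell_\infty$-regularized group Lasso has $V_j=\{\pm e_i:i\in G_j\}$ for a partition $G_1,\ldots,G_l$ of the coordinates. Then $b\in W$ if and only if $b$ vanishes on each group where $\widehat\beta$ vanishes and, in each other group, $\mathrm{sign}(\widehat\beta_i)b_i$ is constant over the coordinates where $|\widehat\beta_i|$ is largest. The direction in which these largest coordinates move together is left out of \citet[Corollary 6.2]{CLS20}. For $n=q=1$ and $X=1$ the fit is soft thresholding, whose DF is $\mathbb P(|y|>\tau)$, whereas that corollary gives $\mathbb P(y<-\tau)$. Their main theorem is unaffected.

\appendix
\bigskip
\begin{center}{\Large\bf Supplement}\end{center}

\section{Proofs of Results in Section~\ref{sec:main}}\label{sec:proofs}

When $(\xi,\theta)$ and $(\xi',\theta')$ are solutions at $y$ and $y'$, we write $\Delta y=y'-y$, $\Delta\theta=\theta'-\theta$, and so on. The gradient of the objective at $(\xi,\theta)$ is $(d+\lambda\xi,\ \theta-y)$.

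\subsection{Proof of Lemma~\ref{lem:lip}}

The objective is bounded below on $\Q$. This is clear if $\lambda>0$. If $\lambda=0$, then \eqref{eq:ass} gives $d^\top\xi=-u^\top A\xi\ge u^\top(B\theta-c)$ on $\Q$, and $\frac12\|\theta-y\|^2+u^\top(B\theta-c)$ is bounded below. So a solution exists by Proposition~\ref{prop:fw}.

Take any solutions at $y$ and $y'$. The segment between them lies in $\Q$, so optimality at its two ends gives
\[
\langle\theta'-y',\Delta\theta\rangle+\langle d+\lambda\xi',\Delta\xi\rangle\ \le\ 0\ \le\ \langle\theta-y,\Delta\theta\rangle+\langle d+\lambda\xi,\Delta\xi\rangle.
\]
Hence $\|\Delta\theta\|^2+\lambda\|\Delta\xi\|^2\le\langle\Delta y,\Delta\theta\rangle$, and so $\|\Delta\theta\|\le\|\Delta y\|$. The case $y'=y$ is the uniqueness claim.\qed

\subsection{Proof of Lemma~\ref{lem:affine}}

Let $(\xi,\theta)$ be a solution at $y$ with basis $I$. A vector $(\eta,h)\in\ker[A_I,B_I]$ is annihilated by every binding row, and the other constraints are strict. Thus $(\xi,\theta)+t(\eta,h)\in\Q$ for all small $t$ of either sign. The gradient is therefore orthogonal to $\ker[A_I,B_I]$, so it lies in the row space of $[A_I,B_I]$. For some $w\in\R^{|I|}$ we thus have
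\begin{equation}\label{eq:foc}
d+\lambda\xi=A_I^\top w,\qquad \theta-y=B_I^\top w,\qquad A_I\xi+B_I\theta=c_I.
\end{equation}
Write \eqref{eq:foc} for two points $y,y'\in S_I$ and subtract:
\[
\lambda\,\Delta\xi=A_I^\top\Delta w,\qquad \Delta\theta-\Delta y=B_I^\top\Delta w,\qquad A_I\Delta\xi+B_I\Delta\theta=0.
\]
We claim that $\Delta\theta=M_I\Delta y$.

\smallskip
\noindent{\bf Case 1: $\lambda>0$.} Substituting the first two equations into the third gives
\[
\big(B_IB_I^\top+\tfrac1\lambda A_IA_I^\top\big)\Delta w=-B_I\Delta y,
\]
and the second equation becomes the claim.

\smallskip
\noindent{\bf Case 2: $\lambda=0$.} The third equation says that $\Delta\theta\in T_I$. If $A_I\eta+B_Ih=0$, the first two give
\[
\langle\Delta\theta-\Delta y,h\rangle=\langle\Delta w,B_Ih\rangle=-\langle A_I^\top\Delta w,\eta\rangle=0.
\]
So $\Delta\theta-\Delta y$ is orthogonal to $T_I$, and $\Delta\theta$ is the projection of $\Delta y$ onto $T_I$.

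\smallskip
Now fix one $y\in S_I$ and set $L_I(z):=\hth(y)+M_I(z-y)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent{\bf The divergence.} The set on which two distinct affine maps agree is contained in a hyperplane. Since $\I$ is finite, there is a finite union $N$ of hyperplanes outside which distinct maps among $\{L_K:K\in\I\}$ take distinct values. The set $N$ is closed and has measure zero.

Let $y\notin N$, and let $I$ be any basis of any solution at $y$. By Lemma~\ref{lem:affine}, $\hth(y)=L_I(y)$, so every map $L_K\neq L_I$ differs from $\hth$ at $y$. As $\hth$ is continuous, these finitely many maps differ from $\hth$ at every point of some neighborhood $U$ of $y$. But each $z\in U$ lies in some $S_K$, and then $\hth(z)=L_K(z)$, which forces $L_K=L_I$. Hence
\begin{equation}\label{eq:local}
\hth=L_I\ \text{ on }U,\qquad\text{and so}\qquad D(y)=\trace(M_I).
\end{equation}
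For $\lambda>0$ this is \eqref{eq:div}. For $\lambda=0$, the map $(\eta,h)\mapsto h$ sends $\ker[A_I,B_I]$ onto $T_I$ with kernel $\ker(A_I)\times\{0\}$. Therefore
\[
\trace(M_I)=\dim T_I=(p+n-|I|)-(p-\rank(A_I))=n-|I|+\rank(A_I).
\]

\noindent{\bf Part (i) and the DF.} Uniqueness is part of Lemma~\ref{lem:lip}. By \eqref{eq:local}, $\nabla\hth_i$ exists and is locally constant off $N$, and by Lemma~\ref{lem:lip} its norm is at most $1$. Define it to be $0$ on $N$. If $y\notin N$ and $z\in\R^n$, the segment from $y$ to $y+z$ meets each hyperplane of $N$ at most once. So $t\mapsto\hth_i(y+tz)$ is continuous on $[0,1]$ and affine between finitely many break points, with slope $\langle z,\nabla\hth_i(y+tz)\rangle$. This gives \eqref{eq:ad} and proves (i). Finally, Proposition~\ref{prop:stein} yields $\mathrm{Cov}(\hth_i(y),y_i)=\sigma^2\,\E[\partial\hth_i/\partial y_i]$. Summing over $i$ gives $\df(\hth)=\E[D(y)]$.\qed

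\section{Proof of Corollary~\ref{cor:pen}}

Write \eqref{eq:pen} in the form \eqref{eq:QP} with $\lambda=0$, $\xi=(\beta,\gamma)\in\R^{q+l}$, $d^\top\xi=\tau\sum_j\gamma_j$, and the constraints
\[
\pm(X\beta-\theta)\le0,\qquad v^\top\beta-\gamma_j\le0\quad(v\in V_j,\ 1\le j\le l).
\]
Since $V_j=-V_j$, condition \eqref{eq:ass} holds with $u$ equal to $\tau/|V_j|$ on the constraints coming from $V_j$ and to $0$ on the rest. At a solution, $\gamma_j=\max_{v\in V_j}v^\top\widehat\beta$. The binding constraints are thus those expressing $\theta=X\beta$ and those with $v\in\widehat V_j$. The rows of a basis $I$ have the same kernel as all the binding rows together. So $h\in T_I$ if and only if there are $b\in\R^q$ and $s\in\R^l$ with $h=Xb$ and $v^\top b=s_j$ for all $j$ and all $v\in\widehat V_j$. That is, $T_I=XW$, and the result follows from \eqref{eq:local} and Theorem~\ref{thm:main}.\qed

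\end{document}
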